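# INTENSITY OF A FIRST PASSAGE TIME UNDER PARTIAL OBSERVATION: AN INTEGRAL TEST AND A BROWNIAN REPLACEMENT APPROACH

Claude

*Autonomous unpublished manuscript*

Let $X$ be an Itô semimartingale with jumps, not necessarily Markov, and let $\tau$ be its first passage time below zero. Suppose a market observes a noisy process $Y$ continuously and receives reports at random times. Does $\tau$ have an intensity for this market?

We answer by a pathwise integral test. Let $\gamma$ be the covariance rate of $X$ and $Y$. Under mild assumptions, the compensator of $\tau$ is singular exactly on the event that $X$ reaches zero continuously and $\int_0^\tau|\gamma_t|^2X_t^{-2}\,dt=\infty$. For Hölder coefficients, an intensity exists if and only if the correlation vanishes at every continuous default. The test also gives the critical rate of vanishing, which answers a question of Çetin. The main tool replaces $X$ by a Brownian motion with the same hitting time.

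## 1. Introduction

A firm defaults when its distance to default $X$ first reaches zero. The market does not see $X$. It sees traded prices, occasional reports and the default itself. Does this incomplete information turn the structural model into an intensity model? Guo and Zeng [8] studied the question for Markov processes sampled at random times, and described the existence of intensities as largely open. We give a necessary and sufficient condition for a broad class of nondegenerate jump-diffusion models.

*Intensity, compensator and Lebesgue decomposition.* Let $\tau>0$ be a stopping time of the market filtration $\mathbb G=(\mathcal G_t)$. Its *compensator* $A$ is the predictable increasing process for which $1_{\{\tau\le t\}}-A_t$ is a martingale. If $dA_t=\lambda_t\,dt$, then $\lambda$ is its *intensity*.

A *null set* will mean a $\mathbb G$-predictable set whose sections almost surely have Lebesgue measure zero. Given an event $\Lambda\subset\{\tau<\infty\}$, we say that $\tau$ is

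- *absolutely continuous on* $\Lambda$ if $P(\Lambda,\ \tau\in N)=0$ for every null set $N$;
- *singular on* $\Lambda$ if, for some null set $N$, we have $\tau\in N$ a.s. on $\Lambda$.

These notions describe the Lebesgue decomposition of $A$ (Lemma A.1). In particular, $\tau$ has an intensity if and only if it is absolutely continuous on $\{\tau<\infty\}$.

### 1.1. Problems and previous work

*Problem 1: Existence of an intensity.* Duffie and Lando [6] obtained an intensity for a diffusion observed with noise at deterministic dates. Jarrow and Protter [11] proposed incomplete information as the general link between structural and intensity models. Çetin [5] treated one-dimensional diffusions observed continuously through independent noise. Janson, M'Baye and Protter [10] gave general conditions for stopping times that are totally inaccessible under full information. Those conditions do not cover a continuous passage.

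*Problem 1A: Correlated observations.* Traded prices are usually correlated with the firm's value. Krylov and Wang [13] developed filtering up to an exit time with correlated noise. For Brownian motions with a sufficiently large constant correlation, Krylov [12] proved that the conditional law of the exit time is singular. Benjamini and Shamov [4] proved singularity for passage times with any constant nonzero correlation.

In the other direction, Çetin [5, Section 2] noted that his argument survives, for Brownian $X$, when the correlation is $O(X_t^2)$. He asked whether such a condition is necessary. We know of no earlier necessary and sufficient condition for variable correlation, even when $X$ is a Brownian motion.

*Problem 2: Calculation.* The natural candidate for the intensity is Meyer's Laplacian approximation,

$$\lim_{\delta\downarrow0}\ \delta^{-1}P(t<\tau\le t+\delta\mid\mathcal G_t).\tag{1}$$

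As stressed in [8], it is usually justified model by model through Aven's theorem [3], and it can have a limit when no intensity exists.

### 1.2. Our approach and main results

We first construct a feedback drift of finite energy that makes a Brownian motion hit zero at exactly the time $\tau$. This is a coupling by change of measure, in the spirit of [2, 15]. If the Brownian motion can be built from noise hidden from the market, an intensity exists.

For the converse, we build a statistic of the observed past that is finite at almost every time and infinite at $\tau$. The idea of distinguishing $\tau$ by the local behavior of the observation appears in [4], where time reversal and the law of the iterated logarithm are used. Our statistic detects correlations that tend to zero, and its analysis runs forward in time.

*Main results.* Let $(\Omega,\mathcal F,\mathbb F,P)$ satisfy the usual hypotheses, and let $Z=(B,W)$ be an $\mathbb F$-Brownian motion in $\mathbb R^{d_0}\times\mathbb R^d$. The signal and the observation are

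$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\cdot dB_s+\int_0^t\gamma_s\cdot dW_s+J_t,\qquad Y_t=W_t+\int_0^th_s\,ds.\tag{2}$$

Here $X_0>0$, the coefficients are $\mathbb F$-predictable, and $\int_0^t|h_s|^2ds<\infty$ for all $t$. The jump measure of $X$ has compensator $K_t(dy)\,dt$. The process $J$ is the sum of the jumps of $X$, with those of size at most one compensated. Put

$$\Sigma=(\sigma,\gamma),\qquad v=|\Sigma|,\qquad H_\eta=\inf\{t:X_t\le\eta\},\qquad\tau=H_0,$$

$$\Gamma=\{\tau<\infty,\ X_{\tau-}=0\},\qquad I=\int_0^\tau\frac{|\gamma_t|^2}{X_t^2}\,dt,\qquad\Gamma_\infty=\Gamma\cap\{I=\infty\}.$$

Thus $I$ is the quadratic variation of the part of the return $\int dX/X$ that is driven by $W$. By quasi-left-continuity, $H_\eta\uparrow\tau$ as $\eta\downarrow0$. Hence $X$ is bounded away from zero on compact subsets of $[0,\tau)$, and $H_\eta<\tau$ on $\Gamma$ for $\eta>0$.

**Assumption (A)** (signal). There is a random variable $v_*>0$ such that, a.s. on $\Gamma$,

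$$\int_0^\tau\Big[b_t^2+\frac{(v_t-v_*)^2}{X_t^2}+\int_{|y|\le1}\Big(\frac{y^2}{X_t^2}\wedge\frac{|y|}{X_t}\Big)K_t(dy)\Big]dt<\infty.$$

**Assumption (B)** (information). Let $0=T_0\le T_1\le\cdots$ be $\mathbb F$-stopping times tending to infinity. Let $\mathcal G_t^*$ be generated by $Y_s$, $1_{\{\tau\le s\}}$ and the events $E\cap\{T_n\le s\}$, where $s\le t$, $n\ge0$ and $E\in\mathcal F_{T_n}$. The filtration $\mathbb G$ satisfies the usual hypotheses and lies in the usual augmentation of $(\mathcal G_t^*)$. Moreover, $Y$ is $\mathbb G$-adapted and $\tau$ is a $\mathbb G$-stopping time.

So the report dates may depend on the hidden state, and a report may reveal anything up to the entire past.

Call $r:(0,\infty)\to[0,1]$ *tempered*, with constant $L$, if

$$r(y)\le L\max(x/y,\,y/x)^{1/2}\,r(x)\qquad\text{for all }x,y>0.$$

A *gauge* $(\mathbf e,r)$ consists of a $\mathbb G$-predictable unit vector $\mathbf e_t\in\mathbb R^d$ and a jointly measurable, $\mathbb G$-predictable family $r_t(\cdot)$ of tempered functions with a common constant.

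**Assumption (C)** (correlation). There is a countable family of gauges such that, a.s. on $\Gamma_\infty$, one of them satisfies, for some $\delta>0$ and almost all $t$ near $\tau$,

$$\delta\,(|\gamma_t|\wedge1)\le r_t(X_t)\le\delta^{-1}\,\mathbf e_t\cdot\gamma_t.\tag{3}$$

Assumption (C) is automatic in two basic cases.

- If $\gamma$ is $\mathbb G$-predictable, with no regularity at all, take $\mathbf e=\gamma/|\gamma|$ and $r_t(x)=|\gamma_t|\wedge1$.
- If $\gamma$ is hidden but has a nonzero left limit at $\tau$ on $\Gamma_\infty$, take $r=1$ and let $\mathbf e$ range over the signed coordinate vectors.

**Theorem 1.1** (Integral test). *Assume* (A) *and* (B).

(i) *The time $\tau$ is absolutely continuous on $\{\tau<\infty\}\setminus\Gamma_\infty$.*

(ii) *If* (C) *also holds, then $\tau$ is singular on $\Gamma_\infty$.*

*Thus, under* (A)–(C), *$\tau$ has a $\mathbb G$-intensity if and only if*

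$$\int_0^\tau\frac{|\gamma_t|^2}{X_t^2}\,dt<\infty\qquad\text{a.s. on }\Gamma.$$

For Hölder coefficients, (A) and (C) need no checking.

**Corollary 1.1.** *Assume* (B). *Suppose that for some $p\in[1,2)$ the following hold a.s. on $\Gamma$:*

- *$|b_t|+\int(|y|^p\wedge1)K_t(dy)$ is bounded on $[0,\tau)$;*
- *there are $\Sigma_*=(\sigma_*,\gamma_*)\ne0$ and $\alpha>0$ with $|\Sigma_t-\Sigma_*|=O((\tau-t)^\alpha)$ as $t\uparrow\tau$.*

*Then $\tau$ is singular on $\Gamma\cap\{\gamma_*\ne0\}$ and absolutely continuous on the rest of $\{\tau<\infty\}$.*

The test also identifies the critical rate.

**Corollary 1.2.** *Assume* (A) *and* (B), *and let $r$ be a deterministic tempered Borel function.*

(a) *If $\int_0^1r(x)^2\,dx/x<\infty$ and $|\gamma_t|=O(r(X_t))$ as $t\uparrow\tau$, a.s. on $\Gamma$, then $\tau$ has an intensity.*

(b) *If $\int_0^1r(x)^2\,dx/x=\infty$ and $\gamma_t/r(X_t)$ has a nonzero limit as $t\uparrow\tau$, a.s. on $\Gamma$, then $\tau$ is singular on $\Gamma$.*

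Square Dini conditions play a similar role for elliptic measure [7]. Both halves of Theorem 1.1 rest on the next result.

**Theorem 1.2** (Brownian replacement). *Assume* (A). *Let $\ell$ be an $\mathbb F$-predictable unit vector, and put*

$$\beta=\int\ell\cdot dZ,\qquad\Lambda=\Gamma\cap\Big\{\int_0^\tau|\Sigma_t-v_*\ell_t|^2X_t^{-2}\,dt<\infty\Big\}.$$

*For every $\varepsilon>0$ there are a stopping time $S\ge H_\varepsilon$, an $\mathcal F_S$-measurable $u>0$, a predictable $\vartheta$ with $\int_0^\infty\vartheta_t^2dt$ bounded, and a constant $C$ with the following property. The process*

$$U_t=u+\beta_t-\beta_S+\int_S^t\vartheta_s\,ds,\qquad t\ge S,$$

*satisfies, on $\Lambda$ outside an event of probability at most $\varepsilon$,*

$$S<\tau,\qquad C^{-1}\le X_t/U_t\le C\quad\text{for }S\le t<\tau.\tag{4}$$

*In particular, $\tau$ is then the first zero $\zeta$ of $U$.*

Once existence is decided, Problem 2 needs no further conditions. The following fact is classical in substance (compare [1]).

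**Proposition 1.3.** *The limit* (1) *always exists in $dt\otimes P$-measure on bounded time intervals. It is the density of the absolutely continuous part of $A$.*

*Organization of the paper.* Section 2 contains the proofs, and Section 3 applies the test to models from the literature. The Appendix proves Lemma A.1 and Proposition 1.3. The constants $c,C>0$ may change from line to line.

## 2. Proofs and discussions of main results

### 2.1. Proof of Theorem 1.2

*Step 1: Normalizing the volatility.* Choose $m\geq1$ so that $\Lambda_m=\Lambda\cap\{1/m\le v_*\le m\}$ satisfies $P(\Lambda\setminus\Lambda_m)<\varepsilon/4$. Let $\hat v=(v\vee m^{-1})\wedge m$, and solve on $[0,\tau)$

$$d\bar v_t=(\hat v_t-\bar v_t)X_t^{-2}\,dt,\qquad\bar v_0=1.$$

Then $\bar v$ is adapted and takes values in $[1/m,m]$. Pathwise,

$$d(\bar v-v_*)^2\le\big[(\hat v-v_*)^2-(\bar v-v_*)^2\big]X^{-2}\,dt.$$

On $\Lambda_m$ we have $|\hat v-v_*|\le|v-v_*|$. Therefore (A) gives, on $\Lambda_m$,

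$$\int_0^\tau\big[(\hat v-\bar v)^2+|\Sigma-\bar v\ell|^2\big]X^{-2}\,dt<\infty.\tag{5}$$

Call a jump *small* if $|\Delta X|\le1\wedge(X_-/4)$, and *large* otherwise. Put $V=X/\bar v$. Apart from the large jumps,

$$dV=d\beta+g\,dt+V_-(dM+dF),\qquad g=\frac b{\bar v}-\frac{\hat v-\bar v}{\bar v^2X}.$$

Here $M$ is the sum of $\int X_-^{-1}(\Sigma-\bar v\ell)\cdot dZ$ and the compensated sum of $\Delta X/X_-$ over the small jumps, and

$$dF=-X^{-1}\int_{X/4<|y|\le1}y\,K(dy)\,dt.$$

These processes are defined on each $[0,H_\eta]$, and $|\Delta M|\le1/4$. Define $\pi$ by

$$\pi\,dt=g^2dt+d\langle M\rangle+|dF|.$$

By (A) and (5), $\int_0^\tau\pi\,dt<\infty$ on $\Lambda_m$. By (A), the compensator of the number of jumps with $X_-/4<|\Delta X|\le1$ is also finite at $\tau$ on $\Lambda_m$. So, a.s. on $\Lambda_m$, only finitely many large jumps precede $\tau$.

*Step 2: The coupling.* Fix $\delta>0$ and $0<\eta\le\varepsilon$. Let $S=H_\eta$ if $H_\eta<\tau$, and $S=\infty$ otherwise. On $[S,\tau)$ solve the linear equation

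$$dU=d\beta+(g-3z/V)\,dt,\qquad U_S=V_S,\qquad z=U/V-1.$$

Let $R$ be the minimum of $\tau$ and the following three times:

- the first large jump after $S$;
- the first time that $|z|\ge1/2$;
- $\inf\{t\ge S:\int_S^t\pi\,ds>\delta\}$.

In the next computation we stop at $R\wedge H_{\eta'}$, where $0<\eta'<\eta$, and discard the jump at $R$ if it is large. Write

$$a\,dt=d\langle\beta,M\rangle,\qquad\Theta=\langle M^c\rangle+\sum\frac{(\Delta M)^2}{1+\Delta M}.$$

Itô's formula for $U/V$ gives

$$dz=-\frac zV\,d\beta-(1+z_-)(dM+dF-d\Theta)-\frac{2z}{V^2}\,dt+\frac{(1+2z)a-zg}{V}\,dt.$$

Since $|z_-|\le1/2$ and $|\Delta M|\le1/4$,

$$d[z]\le2z^2V^{-2}dt+5\,d[M],\qquad d\Theta\le\tfrac43\,d[M],\qquad a^2dt\le d\langle M\rangle,$$

and

$$2|z|\,\frac{|(1+2z)a-zg|}{V}\le\frac{z^2}{V^2}+8a^2+g^2.$$

In $d(z^2)=2z_-dz+d[z]$, the coefficients of $z^2V^{-2}dt$ thus add up to at most $-4+2+1=-1$. With an absolute constant $C$,

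$$d(z^2)+z^2V^{-2}dt\le d(\text{local martingale})+C(\pi\,dt+d[M]).$$

We have $\int_S^R\pi\,dt\le\delta$, and the increments of $[M]$ and $\langle M\rangle$ over the stopped interval have equal expectations. Localize, take expectations and let $\eta'\downarrow0$. This gives

$$P(R<\tau,\ |z_R|\ge1/2)\le C\delta,\qquad E\int_S^Rz^2V^{-2}dt\le C\delta.\tag{6}$$

*Step 3: Choice of parameters.* First choose $\delta$ with $C\delta<\varepsilon/4$. By Step 1 we can then choose $\eta$ so small that, on $\Lambda_m$ outside an event of probability $\varepsilon/4$, no large jump occurs in $(S,\tau)$ and $\int_S^\tau\pi\,dt\le\delta$.

By (6), $R=\tau$ on $\Lambda$ outside an event of probability $3\varepsilon/4$. In that case

$$X/U=\bar v/(1+z)\in[\,2/(3m),\,2m\,]\qquad\text{on }[S,\tau).$$

Take $u=V_S$, and let $\vartheta$ be a predictable version of $(g-3z/V)1_{(S,R)}$. By (6), $\int\vartheta^2dt<\infty$ a.s. Set $\vartheta$ to zero once this integral reaches a sufficiently high level. This changes $U$ before $R$ with probability less than $\varepsilon/4$, and (4) follows. $\square$

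### 2.2. Proof of Theorem 1.1(i)

Let $N$ be a null set. It is also $\mathbb F$-predictable, so the compensation formula gives

$$P(\tau\in N,\ X_{\tau-}>0)\le E\int_0^\infty1_N(t)\,1_{\{X_{t-}>0\}}K_t\big((-\infty,-X_{t-}]\big)\,dt=0.$$

It remains to treat $\Lambda_0=\Gamma\cap\{I<\infty\}$.

*Removing the reports.* Fix $n,m$ and put

$$R_m=\inf\Big\{t:\int_0^t|h|^2ds\ge m\Big\},\qquad Y^m=W+\int h1_{[0,R_m]}\,ds,$$

$$T=T_{n+1}\wedge R_m\wedge\tau,\qquad\mathcal H=\mathcal F_{T_n}\vee\sigma(Y^m).$$

On $\{s<T\}$, each generator of $\mathcal G_s^*$ agrees with an $\mathcal H$-measurable variable. Apply the monotone class theorem to the sets $(s,\infty)\times E$, $E\in\mathcal G^*_s$. It shows that $N$ agrees a.s. on $(0,T]$ with some $N'\in\mathcal B(\mathbb R_+)\otimes\mathcal H$. Define

$$N''=\{(t,\omega)\in N':\operatorname{Leb}(N'_\omega\cap[0,t])=0\}.$$

This set is $\mathcal B(\mathbb R_+)\otimes\mathcal H$-measurable and has Lebesgue-null sections. It contains $N\cap(0,T]$ almost surely.

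*Replacing $X$ by hidden noise.* Take $\ell=(\sigma/|\sigma|,0)$, using the first coordinate vector where $\sigma=0$. Since $0\le v-|\sigma|\le|\gamma|$,

$$|\Sigma-v_*\ell|^2=(|\sigma|-v_*)^2+|\gamma|^2\le2(v-v_*)^2+3|\gamma|^2.$$

Hence $\Lambda_0\subset\Lambda$, and Theorem 1.2 applies. The process $(\beta,W)$ is an $\mathbb F$-Brownian motion, and both $\vartheta$ and $h1_{[0,R_m]}$ have bounded energy. By Girsanov's theorem there is $Q\sim P$ under which $(\beta+\int\vartheta\,dt,\ Y^m)$ is an $\mathbb F$-Brownian motion.

Under $Q$, on $\{S<\infty\}$ and conditionally on $\mathcal F_S\vee\sigma(Y^m)$, the time $\zeta-S$ is the hitting time of zero by a Brownian motion started at $u$. It therefore has a density. By Fubini's theorem,

$$Q(T_n\le S<\infty,\ \zeta\in N'')=0.$$

The same holds under $P$. Since $S\ge H_\varepsilon$, we obtain

$$P(\Lambda_0,\ T_n<\tau\le T_{n+1}\wedge R_m,\ \tau\in N)\le\varepsilon+P(H_\varepsilon<T_n<\tau).$$

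The right side tends to zero with $\varepsilon$. Taking the union over $n$ and $m$ gives $P(\Lambda_0,\ \tau\in N)=0$. $\square$

### 2.3. Proof of Theorem 1.1(ii)

Fix a gauge $(\mathbf e,r)$ and put $\tilde Y=\int\mathbf e\cdot dY$.

*The exceptional set.* For $k\in\mathbb Z$ and $a>0$, let

$$\kappa_k=2^k,\qquad w_t^k=r_t(2^{-k}),\qquad\varphi_t(a)=\sum_k\kappa_kw_t^ke^{-\kappa_k^2a/2}.$$

For $s<t$ define

$$\Xi(s,t)=\int_0^s\varphi_q(t-q)\,d\tilde Y_q,\qquad\mathcal V(s,t)=\int_0^s\varphi_q(t-q)^2\,dq.$$

We use the version of $\Xi$ obtained by integrating the series term by term. Integration by parts bounds its $k$th term by

$$2\kappa_ke^{-\kappa_k^2(t-s)/2}\sup_{q\le s}\Big|\int_0^qw^k\,d\tilde Y\Big|.$$

By Doob's inequality and the Borel–Cantelli lemma, the supremum is a.s. $O(1+|k|)$ on every finite horizon. So $\Xi$ is jointly continuous on $\{s<t\}$, and $\Xi(s,t)$ is $\mathcal G_s$-measurable. Taking the supremum over rational $s$ shows that

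$$N=\Big\{(t,\omega):\ \sup_{s<t}\frac{|\Xi(s,t)|}{(1+\mathcal V(s,t))^{2/3}}=\infty\Big\}\tag{7}$$

is $\mathbb G$-predictable.

For fixed $t$, the process $\Xi(\cdot,t)$ is a continuous local martingale on $[0,t)$ with bracket $\mathcal V(\cdot,t)$, plus a term bounded by $\|h\|_{L^2[0,t]}\mathcal V^{1/2}$. By time change and the law of the iterated logarithm, $P(t\in N)=0$. Hence $N$ is a null set.

**Lemma 2.1.** *Let $Q\sim P$, and let $\bar\beta,\tilde W$ be real $(Q,\mathbb F)$-Brownian motions with $d\langle\bar\beta,\tilde W\rangle=\rho\,dt$. Suppose $\tilde Y=\tilde W+\int\tilde h\,dt$, with $\tilde h$ locally square integrable. Let $S$ be a stopping time, let $u>0$ be $\mathcal F_S$-measurable, and let $\zeta$ be the first zero after $S$ of $U=u+\bar\beta-\bar\beta_S$. Then $\zeta\in N$ a.s. on the event $\mathcal A$ that $S<\infty$ and, for some $\delta>0$,*

$$\int_S^\zeta\frac{r_t(U_t)^2}{U_t^2}\,dt=\infty,\qquad\int_S^\zeta\frac{[(\delta r_t(U_t)-\rho_t)^+]^2}{U_t^2}\,dt<\infty.\tag{8}$$

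*Proof.* Expectations are taken under $Q$ and restricted to $\{S<\infty\}$. Since $r_t$ is tempered, summing dyadic series gives

$$\sum_k\kappa_kw_t^ke^{-\kappa_kx/2}\le C\frac{r_t(x)}x,\qquad\sum_k\kappa_k^2(w_t^k)^2e^{-\kappa_kx/2}\le C\frac{r_t(x)^2}{x^2},\tag{9}$$

$$c\,\frac{r_t(x)}{x^2}\le\sum_k\kappa_k^2w_t^ke^{-\kappa_kx}\le C\frac{r_t(x)}{x^2}.\tag{10}$$

The lower bound uses only the term with $\kappa_kx\in[1,2)$. Put

$$S_n=\zeta\wedge\inf\Big\{s\ge S:\int_S^s\frac{r_t(U_t)^2}{U_t^2}\,dt\ge n\Big\}.$$

On $\mathcal A$ we have $S_n<\zeta$. We show that $\mathcal V(S_n,\zeta)$ is at most of order $n$, while $-\Xi(S_n,\zeta)$ is at least of order $n$.

*Step 1: The normalization.* On $\{S\le t<\zeta\}$ we have $E[e^{-\kappa^2(\zeta-t)/2}\mid\mathcal F_t]=e^{-\kappa U_t}$. Expand $\varphi_t^2$, and use $(\kappa_j^2+\kappa_k^2)^{1/2}\ge(\kappa_j+\kappa_k)/2$ and (9). This yields

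$$E\int_S^{S_n}\varphi_t(\zeta-t)^2\,dt\le C\,E\int_S^{S_n}\frac{r_t(U_t)^2}{U_t^2}\,dt\le Cn.\tag{11}$$

*Step 2: Decomposition of the statistic.* Let $f^k=w^k1_{(S,S_n]}$ and

$$O_t^k=\kappa_k\int_0^te^{-\kappa_k^2(t-q)/2}f_q^k\,d\tilde W_q,\qquad\text{so that}\qquad dO^k=-\tfrac12\kappa_k^2O^kdt+\kappa_kf^kd\tilde W.$$

On $\mathcal A$,

$$\Xi(S_n,\zeta)=\Xi(S,\zeta)+\int_S^{S_n}\varphi_t(\zeta-t)\,\tilde h_t\,dt+\sum_kO_\zeta^k.\tag{12}$$

Itô's formula for $O^ke^{-\kappa_kU}$ gives

$$O_\zeta^k=\int_S^\zeta\kappa_ke^{-\kappa_kU}\big(f^kd\tilde W-O^kd\bar\beta\big)-\int_S^\zeta\kappa_k^2e^{-\kappa_kU}f^k\rho\,dt.\tag{13}$$

Let $D_n$ be the sum over $k$ of the last integrals. Write $\rho\ge\delta r-(\delta r-\rho)^+$, where $r=r_t(U_t)$. By (8), (10) and the Cauchy–Schwarz inequality,

$$D_n\ge c\delta n-C(\omega)\sqrt n\qquad\text{on }\mathcal A,\tag{14}$$

where $C(\omega)$ is finite and does not depend on $n$.

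*Step 3: The martingale term.* Put

$$\psi(x)=x^{-1/2}e^{-x},\qquad\chi(x)=e^{-x/2}-\tfrac14x^{3/2}e^{-x}.$$

Then $\frac12e^{-x/2}\le\chi\le e^{-x/2}$ and $|\chi'|\le Ce^{-x/2}$. Moreover,

$$\chi-\chi''=\tfrac34e^{-x/2}-\tfrac34x^{1/2}e^{-x}+\tfrac3{16}\psi\ge\tfrac3{16}\psi.$$

Drop the index $k$, and evaluate $\chi$ and its derivatives at $\kappa U$. The drift of $\chi(\kappa U)O^2$ is

$$\kappa^2\big[(\tfrac12\chi''-\chi)O^2+\chi f^2+2\chi'Of\rho\big]\le\kappa^2\big[\tfrac12(\chi''-\chi)O^2+(\chi+2\chi'^2/\chi)f^2\big].$$

The process $\chi(\kappa U)O^2$ is nonnegative and vanishes at $S$. Localize before $\zeta$, take expectations, sum over $k$ and use (9). We get

$$\sum_kE\int_S^\zeta\kappa_k^2\psi(\kappa_kU)(O^k)^2dt\le C\sum_kE\int_S^\zeta\kappa_k^2e^{-\kappa_kU/2}(f^k)^2dt\le Cn.\tag{15}$$

The sum $\sum_k(\kappa_kx)^{1/2}e^{-\kappa_kx}$ is bounded in $x>0$. So the Cauchy–Schwarz inequality gives

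$$\Big(\sum_k\kappa_ke^{-\kappa_kU}|O^k|\Big)^2\le C\sum_k\kappa_k^2\psi(\kappa_kU)(O^k)^2.$$

Together with (9) and (15), this shows that every finite sum of the stochastic integrals in (13) has second moment at most $Cn$. By Fatou's lemma,

$$E\Big[\Big(\sum_kO_\zeta^k+D_n\Big)^2;\ \mathcal A\Big]\le Cn.\tag{16}$$

*Step 4: Conclusion.* Work on $\mathcal A$, with $O_Q$ denoting bounds in probability. By (11), $\mathcal V(S_n,\zeta)=O_Q(n)$, and the integral in (12) is $O_Q(\sqrt n)$. By (12), (14) and (16),

$$\Xi(S_n,\zeta)\le-c\delta n+O_Q(\sqrt n).$$

Thus $|\Xi(S_n,\zeta)|/(1+\mathcal V(S_n,\zeta))^{2/3}\to\infty$ in probability on $\mathcal A$. The supremum in (7) is therefore a.s. infinite at $t=\zeta$. $\square$

*Completion of the proof.* Take $\ell=\Sigma/v$, using the first coordinate vector where $v=0$. Then $\Lambda=\Gamma$ in Theorem 1.2, up to an event of probability zero. The correlation between $\beta$ and $\int\mathbf e\cdot dW$ is $\rho=\mathbf e\cdot\gamma/v$, with $0/0=0$. Since $|\gamma|\le v$,

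$$|\gamma|\le(1\vee v_*)(|\gamma|\wedge1)+|v-v_*|,\qquad\Big|\rho-\frac{\mathbf e\cdot\gamma}{v_*}\Big|\le\frac{|v-v_*|}{v_*}.$$

Consider the part of $\Gamma_\infty$ on which our gauge satisfies (3). There, these inequalities and (A) give

$$\int_0^\tau\frac{r_t(X_t)^2}{X_t^2}\,dt=\infty,\qquad\int_0^\tau\frac{[(\delta v_*^{-1}r_t(X_t)-\rho_t)^+]^2}{X_t^2}\,dt<\infty.$$

When (4) holds, temperedness turns these two statements into (8), with a different $\delta$.

Let $Q\sim P$ be the Girsanov measure under which $\bar\beta=\beta+\int\vartheta\,dt$ is a Brownian motion. Lemma 2.1 applies with

$$\tilde W=\int\mathbf e\cdot dW+\int\rho\vartheta\,dt,\qquad\tilde h=\mathbf e\cdot h-\rho\vartheta.$$

So $\tau=\zeta\in N$ on the event considered, outside an event of probability $\varepsilon$. The set $N$ does not depend on $\varepsilon$. Let $\varepsilon\downarrow0$ and take the union of the sets $N$ over the countably many gauges. $\square$

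*Discussion.* The proof of (i) uses only the upper bound on $\mathbb G$ in (B). The proof of (ii) uses only that $Y$ and the gauges are observed and that $\mathbb G\subset\mathbb F$. In particular, further information cannot remove the singular part.

### 2.4. Proofs of the corollaries

*Proof of Corollary 1.2.* We use a zero–one law for Brownian motion $U$ started at $u>0$, with first zero $\zeta$ [14]. If $G\ge0$ is Borel and locally integrable on $(0,\infty)$, then $\int_0^\zeta G(U_t)\,dt$ is a.s. finite when $\int_0^1xG(x)\,dx<\infty$, and a.s. infinite otherwise.

Apply Theorem 1.2 with $\ell=\Sigma/v$, then Girsanov's theorem and temperedness. We obtain, a.s. on $\Gamma$,

$$\int_0^\tau\frac{r(X_t)^2}{X_t^2}\,dt<\infty\iff\int_0^1\frac{r(x)^2}x\,dx<\infty.\tag{17}$$

In case (a), $I<\infty$ on $\Gamma$. In case (b), $I=\infty$ on $\Gamma$, and (C) holds with the profile $r$ and the signed coordinate vectors. Theorem 1.1 gives both claims. $\square$

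**Lemma 2.2.** *Under the hypotheses of Corollary 1.1, a.s. on $\Gamma$,*

$$\int_0^\tau X_t^{a-2}\,dt<\infty\quad\text{for every }a>0,\qquad\tau-t\le X_t^{1/4}\quad\text{for }t\text{ near }\tau.$$

*Proof.* It suffices to treat rational $a\in(0,1)$. Let $f$ be bounded, zero on $(-\infty,0]$, equal to $x^a$ on $[0,1]$, and concave and $C^2$ on $(0,\infty)$. Suppose $X_{t-}=x\in(0,1]$ and

$$v_t^2\ge1/m,\qquad|b_t|+\int(|y|^p\wedge1)K_t(dy)\le m.\tag{18}$$

Then the drift of $f(X)$ is at most

$$-\frac{a(1-a)}{2m}x^{a-2}+mx^{a-1}+mx^{a-p}+m\sup f.$$

The third term accounts for jumps with $-1\le y\le-x$. The other jumps of size at most one contribute nonpositively, by concavity. Since $p<2$, the drift is at most $-cx^{a-2}$ for $x\le\eta$, where $\eta=\eta(a,m)\in(0,1]$.

For rational $q$, let $T$ be the minimum of $\tau$ and the first time after $q$ at which $X>\eta$ or (18) fails. Almost surely on $\Gamma$, we have $q<\tau=T$ for some $m$ and $q$. Itô's formula, localized by the times $H_{\eta'}$, gives for every stopping time $S\ge q$

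$$E\int_{S\wedge T}^TX_t^{a-2}\,dt\le C\,E[X_S^a;\ S<T].$$

Taking $S=q$ proves the first claim.

Now take $a=1/2$ and $S=S_k=\inf\{t\ge q:X_t\le2^{-k}\}$. Then $E(T-S_k)^+\le C2^{-k/2}$. By the Borel–Cantelli lemma, $(T-S_k)^+\le2^{-(k+1)/4}$ for all large $k$. If $q\le t<\tau=T$ and $2^{-k-1}<X_t\le2^{-k}$ with $k$ large, then $t\ge S_k$, and so $\tau-t\le X_t^{1/4}$. $\square$

*Proof of Corollary 1.1.* By Lemma 2.2, $|\Sigma_t-\Sigma_*|^2X_t^{-2}=O(X_t^{\alpha/2-2})$ is integrable near $\tau$. The jump term in (A) is $O(X_t^{-p})$, which is integrable as well. Thus (A) holds with $v_*=|\Sigma_*|$, and $I<\infty$ on $\Gamma\cap\{\gamma_*=0\}$.

On $\Gamma\cap\{\gamma_*\ne0\}$ we have $I=\infty$, by (17) with $r=1$. Hence $\Gamma_\infty=\Gamma\cap\{\gamma_*\ne0\}$ a.s., and (C) holds. Apply Theorem 1.1. $\square$

## 3. Examples

*Example of Duffie and Lando [6], with a traded index.* Let

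$$X_t=X_0+bt+v\big(\sqrt{1-\rho^2}\,B_t+\rho W_t\big),$$

with constants $v>0$ and $|\rho|\le1$. The market receives noisy accounting reports and observes an index driven by $W$.

If $\rho=0$, an intensity exists. If $\rho\ne0$, however small, the compensator is purely singular. By Proposition 1.3, the short-term default rate (1) is then zero for almost every $(t,\omega)$, although default has positive probability.

Without reports, the singularity is essentially the theorem of [4]. By Corollary 1.1, the conclusion persists with reports and with any hidden positive volatility that has Hölder paths, including rough volatility. If jumps of activity index below two are added and $\rho\neq0$, then (1) is the intensity of default by a jump alone. It misses every continuous default.

*The question of Çetin [5].* Let $X$ be a Brownian motion started above zero, with correlation $r(X_t)$ to the observation noise. Take

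$$r(x)=\big(\log(3+1/x)\big)^{-\theta},\qquad\theta\ge0.$$

By Corollary 1.2, an intensity exists if $\theta>1/2$, and the compensator is purely singular if $\theta\le1/2$. So quadratic decay of the correlation is far from necessary, and mere convergence to zero is not sufficient.

*Exit from a domain, as in Krylov and Wang [13].* Let

$$d\xi=f\,dt+\Psi\,dB+\Phi\,dW\qquad\text{in }\mathbb R^n,$$

where $f,\Psi,\Phi$ are locally Hölder functions of $(t,\xi_t,Y_t)$ and $\Psi\Psi^\top+\Phi\Phi^\top$ is positive definite. Let $\tau$ be the exit time from $\{F>0\}$, where $F\in C^2$ and $\nabla F\ne0$ on $\{F=0\}$.

Corollary 1.1 applies to $X=F(\xi)$, with $\gamma=\Phi^\top\nabla F$. The singular part of the compensator comes exactly from the exits at which

$$\Phi(\tau,\xi_\tau,Y_\tau)^\top\nabla F(\xi_\tau)\ne0.$$

Only the correlation in the normal direction at the exit point matters.

*Motivating problem of Guo and Zeng [8].* Let $X$ satisfy (A) with $\gamma=0$, and let it be sampled at any sequence of $\mathbb F$-stopping times increasing to infinity. Then $I=0$, so an intensity exists and is given by (1). Corollary 1.1 shows that, for Hölder coefficients, observing one price correlated with $X$ at a continuous default destroys this conclusion.

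## 4. Conclusions

Under (A)–(C), incomplete information produces an intensity exactly when the part of the firm's return driven by observed noise has finite quadratic variation up to every continuous default. The Markov property and the sampling scheme play no role.

Two cases remain outside the test. Necessity is proved under (C), so a correlation that oscillates in a way hidden from the market is covered only by the sufficient condition. Also, (A) excludes continuous defaults at which the Brownian volatility degenerates.

## Appendix: Lebesgue decomposition and the Laplacian approximation

**Lemma A.1.** *Let $\Lambda\subset\{\tau<\infty\}$, and let $A^\Lambda$ be the dual $\mathbb G$-predictable projection of $1_\Lambda1_{\{\tau\le t\}}$. Then $\tau$ is absolutely continuous (respectively singular) on $\Lambda$ if and only if $A^\Lambda$ is a.s. absolutely continuous (respectively singular).*

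*Proof.* For every predictable $N$,

$$P(\Lambda,\ \tau\in N)=E\int1_N\,dA^\Lambda.$$

By the predictable Radon–Nikodym theorem [9, Proposition I.3.13], $dA^\Lambda=G\,(dA^\Lambda+dt)$ for a predictable $G$ with values in $[0,1]$. Then $\{G=1\}$ is a null set, and off this set $dA^\Lambda=G(1-G)^{-1}dt$. Both claims follow. $\square$

*Proof of Proposition 1.3.* For an integrable increasing process $A'$, put

$$\mathcal D_\delta A'(t)=\delta^{-1}E[A'_{t+\delta}-A'_t\mid\mathcal G_t].$$

The expression in (1) is $\mathcal D_\delta A$. Write $A=\int\lambda\,dt+A^s$, with $A^s$ singular. By continuity of translations in $L^1$ and the contraction property of conditional expectation, $\mathcal D_\delta(\int\lambda\,dt)\to\lambda$ in $L^1(dt\otimes P)$.

Fix a horizon $t_0$ and $\varepsilon>0$. On the predictable subsets of $(0,t_0+1]\times\Omega$, the measures $dt\otimes P$ and $dA^s\,dP$ are mutually singular. So there is a finite union $O$ of rectangles $(s_i,t_i]\times E_i$, with $E_i\in\mathcal G_{s_i}$ and $i\le k$, such that

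$$(dt\otimes P)(O)<\varepsilon,\qquad E\int_0^{t_0+1}1_{O^c}\,dA^s<\varepsilon^2.$$

For $\delta<1$, the contribution of $1_{O^c}\,dA^s$ to $\mathcal D_\delta A^s$ has $L^1$ norm at most $\varepsilon^2$ on $[0,t_0]$. The contribution of $1_O\,dA^s$ vanishes outside $O\cup\bigcup_i([s_i-\delta,s_i]\times\Omega)$. Hence

$$(dt\otimes P)(t\le t_0,\ \mathcal D_\delta A^s>\varepsilon)\le2\varepsilon+k\delta.$$

Let $\delta\downarrow0$, then $\varepsilon\downarrow0$. $\square$

## References

[1] Airault, H. and Föllmer, H. (1974). Relative densities of semimartingales. *Invent. Math.* **27** 299–327.

[2] Arnaudon, M., Thalmaier, A. and Wang, F.-Y. (2006). Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* **130** 223–233.

[3] Aven, T. (1985). A theorem for determining the compensator of a counting process. *Scand. J. Statist.* **12** 69–72.

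[4] Benjamini, I. and Shamov, A. (2016). Where does a random process hit a fractal barrier? arXiv:1608.00505.

[5] Çetin, U. (2012). On absolutely continuous compensators and nonlinear filtering equations in default risk models. *Stochastic Process. Appl.* **122** 3619–3647.

[6] Duffie, D. and Lando, D. (2001). Term structures of credit spreads with incomplete accounting information. *Econometrica* **69** 633–664.

[7] Fabes, E. B., Jerison, D. S. and Kenig, C. E. (1984). Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure. *Ann. of Math.* **119** 121–141.

[8] Guo, X. and Zeng, Y. (2008). Intensity process and compensator: A new filtration expansion approach and the Jeulin–Yor theorem. *Ann. Appl. Probab.* **18** 120–142.

[9] Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[10] Janson, S., M'Baye, S. and Protter, P. (2011). Absolutely continuous compensators. *Int. J. Theor. Appl. Finance* **14** 335–351.

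[11] Jarrow, R. and Protter, P. (2004). Structural versus reduced form models: A new information based perspective. *J. Investment Management* **2**(2).

[12] Krylov, N. V. (2016). On singularity as a function of time of a conditional distribution of an exit time. *Probab. Theory Related Fields* **165** 541–557.

[13] Krylov, N. V. and Wang, T. (2011). Filtering partially observable diffusions up to the exit time from a domain. *Stochastic Process. Appl.* **121** 1785–1815.

[14] Mijatović, A. and Urusov, M. (2012). Convergence of integral functionals of one-dimensional diffusions. *Electron. Commun. Probab.* **17**, no. 61.

[15] Wang, F.-Y. (2011). Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. *Ann. Probab.* **39** 1449–1467.
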